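\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\gE}{g_{\mathrm E}}
\newcommand{\gN}{g_{\mathrm N}}
\newcommand{\dE}{d_{\mathrm E}}
\newcommand{\Mf}{\widehat{\mathcal{M}}_f}
\newcommand{\Mplus}{\widehat{\mathcal{M}}_{f+}}
\newcommand{\MG}{\overline{\mathcal{M}}_G}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Rm}{Rm}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newtheorem{definition}[theo]{{\sc Definition}}

\title[Completions of the space of Riemannian metrics]
{Invariant deformations of the Ebin metric and the minimality of the
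generalized Calabi completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clarke and Rubinstein showed that, among the multiples of the Ebin metric by
powers of the volume, the generalized Calabi metric has the smallest
completion. We extend this to all diffeomorphism-invariant Riemannian metrics
of order zero, and in particular to every invariant conformal deformation of
the Ebin metric. If the completion of such a metric is contained in the Ebin
completion, then it is either the Ebin completion or the generalized Calabi
completion. The main step is that every measurable metric of finite positive
volume can be reached in finite Ebin length within any diffeomorphism orbit of
that volume. Degenerations can be excluded as soon as one gives up invariance
or allows any positive order. We also construct an invariant conformal
deformation whose distance controls Cheeger--Gromov convergence.
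\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected, oriented manifold of dimension $n\ge2$, and
write $\calM$ for the space of its smooth Riemannian metrics. The Ebin metric
\cite{E} on $\calM$ is
\[
\gE(k,k)|_g=|k|_{\mathrm E}^2:=\int_M\tr(g^{-1}kg^{-1}k)\,dV_g,
\qquad k\in T_g\calM=\Gamma(S^2T^*M).
\]
Clarke \cite{Cl1} identified its completion with a space $\Mf$ of measurable,
positive semidefinite tensors of finite volume.

As this space is very large, Clarke and Rubinstein \cite{CR} proposed looking
for metrics on $\calM$ whose completions are strictly contained in it. With
$V_g:=\Vol(M,g)$, they determined the completion of $V^{-p}\gE$ for every $p$
\cite[Theorem 5.3]{CR}. The smallest is that of the generalized Calabi metric
$\gN=\gE/V$. It is the set $\Mplus$ of elements of positive volume, and it
differs from $\Mf$ by one point. Kawai \cite{K} later treated more general
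functions of the volume, using the fact that the resulting metrics are warped
products. That structure is lost when the conformal factor depends on the
curvature or the spectrum, and one might expect such factors to give much
smaller completions.

Our main result (Theorem \ref{MainThm}) is that they never do. It applies to
every diffeomorphism-invariant Riemannian metric $G$ on $\calM$ that is
\emph{of order zero}, meaning that each inner product $G_g$ is continuous in
the supremum norm. The metric need not be conformal to $\gE$ or be local, and
no growth condition in $g$ is imposed. For instance, the metrics weighted by
scalar curvature of Bauer--Harms--Michor \cite{BHM} are included. We prove
that every point of $\Mplus$ is the Ebin limit of a $G$-Cauchy sequence. We
then classify the completions that are contained in $\Mf$: there are exactly
two, $\Mf$ and $\Mplus$, and they carry the Ebin topology. If a point of
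infinite volume is allowed, as it is in \cite{CR}, there are exactly four.

The proof rests on a property of the orbits of the diffeomorphism group
(Theorem \ref{OrbitThm}). If $g\in\calM$ and $h\in\Mf$ have the same volume,
then $h$ is the limit of a path $\phi_t^*g$ of Ebin length at most
\[
C(n)\,V_g^{1/4}\,\dE(g,h)^{1/2},
\]
and the exponent $1/2$ is optimal. The closest earlier result is that of Mio
\cite{Mi}, who proved that each orbit is $\dE$-dense among the metrics of its
volume. His proof matches small balls filling a fixed fraction of the volume
and iterates, and so does ours. Density, however, produces no Cauchy sequences
for a metric larger than $\gE$. For that one must bound the lengths of the
isotopies. We do so by contracting balls at bounded cost, a device used by
Bauer--Maor \cite{BM}, and by making cut-off linear corrections, as in
Alberti's Lusin-type theorem \cite{A} (see also \cite{GGH}). To pass from
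$\gE$ to a general $G$ we use Grothendieck's theorem and an averaging
argument.

Neither hypothesis on $G$ can be dropped. Without invariance, the space of
$H^s$ metrics is the completion of a conformal deformation of $\gE$, for each
$s>n/2$ (Theorem \ref{SobolevThm}). With invariance, there are metrics of
arbitrarily small positive order whose Cauchy sequences miss even some
continuous metrics (Proposition \ref{OrderProp}).

Finally, Clarke and Rubinstein asked for a metric on $\calM$, simpler than the
Sobolev metrics of high order, whose distance controls Gromov--Hausdorff
convergence \cite[\S6.1]{CR}. By Theorem \ref{MainThm}, an invariant metric of
order zero cannot do this if its completion is contained in $\Mf$. We show
that, nevertheless, an explicit invariant conformal deformation of $\gE$
controls $C^m$ Cheeger--Gromov convergence, for any prescribed $m$ (Theorem
\ref{ControlThm}). Its completion maps onto $\Mplus$, but not injectively.

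Section \ref{PrelimSec} fixes notation and records an estimate for $\dE$.
Section \ref{OrbitSec} treats the orbits, and Section \ref{CplSec} proves the
main theorem. The examples are constructed in Section \ref{ExSec}, and Section
\ref{RemSec} collects remarks and questions. Two technical proofs are deferred
to an Appendix.

\section{Preliminaries}\label{PrelimSec}

\subsection{The Ebin distance}

Let $\Mf$ be the set of measurable, positive semidefinite sections of
$S^2T^*M$ of finite volume, two of them being identified if at almost every
point they are equal or both degenerate. Fix $\tilde g\in\calM$. On the
positive definite forms $a$ on $T_xM$, put
$\mu(a):=\det(\tilde g^{-1}a)^{1/2}$, and let $d_x$ be the distance of the
Riemannian metric $\mu(a)\tr((a^{-1}da)^2)$. In the completion of $d_x$ all
degenerate forms become one point. Clarke's theorem \cite{Cl1,Cl2} states that
the completion of $(\calM,\dE)$ is $\Mf$, with
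\begin{equation}\label{ClarkeEq}
\dE(g,h)^2=\int_Md_x(g(x),h(x))^2\,dV_{\tilde g}.
\end{equation}

Write $a=\mu^{2/n}a_0$ and $r=4\sqrt{\mu/n}$. The fiber metric becomes
$dr^2+\frac n{16}r^2\tr((a_0^{-1}da_0)^2)$, which is a cone. Hence
\begin{equation}\label{ConeEq}
d_x(a,a')^2=(r-r')^2+4rr'\sin^2\big(\tfrac12\min\{\theta,\pi\}\big),
\end{equation}
where $\theta^2=\frac n{16}\tr\big((\log a_0^{-1}a_0')^2\big)$. The tensors of
zero volume form a single point $[0]\in\Mf$, and
$\dE(g,[0])=4\sqrt{V_g/n}$. It also follows that $V$ and the scaling
$(t,g)\mapsto tg$, $t>0$, are continuous on $\Mf$. We set
$\Mplus:=\Mf\setminus\{[0]\}$.

For positive definite $g$ and $h$, define a function on $M$ by
\[
\delta(g,h):=\min\Big\{1,\ \max_i|\log\lambda_i|\Big\},
\]
where the $\lambda_i$ are the eigenvalues of $g^{-1}h$.

\begin{lem}\label{DeltaLem}
There is $C=C(n)$ such that, for all continuous Riemannian metrics $g$ and
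$h$,
\[
C^{-1}\dE(g,h)^2\le\int_M\delta(g,h)^2\,(dV_g+dV_h)\le C\,\dE(g,h)^2.
\]
\end{lem}

\begin{proof}
By \eqref{ClarkeEq} it suffices to compare $d_x^2/(r^2+r'^2)$ with $\delta^2$.
The quantity $\max_i|\log\lambda_i|$ is comparable to $|\log(r'/r)|+\theta$.
If $r'/r\notin[\frac12,2]$, both expressions lie between two positive
constants. Otherwise, by \eqref{ConeEq}, both are comparable to
$\log^2(r'/r)+\min\{\theta,1\}^2$.
\end{proof}

\subsection{Isotopies}

An isotopy is a piecewise smooth path $\phi_t$ of diffeomorphisms starting at
the identity. Let $\calD$ be the group of endpoints of isotopies. The
\emph{orbit} of $g$ is $\{\phi^*g:\phi\in\calD\}$. If
$\partial_t\phi_t=X_t\circ\phi_t$, then
$\partial_t\phi_t^*g=\phi_t^*\Lie_{X_t}g$, so the path $\phi_t^*g$ has Ebin
length
\[
\int_0^1\|\Lie_{X_t}g\|_{L^2(g)}\,dt .
\]
Let $\|\phi\|_g$ be the infimum of this length over all isotopies ending at
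$\phi$. Then
\begin{equation}\label{NormEq}
\|\phi^{-1}\|_g=\|\phi\|_g,\qquad
\|\phi\psi\|_g\le\|\phi\|_g+\|\psi\|_g,\qquad
\|\phi\psi\|_g\le\|\phi\|_g+\|\psi\|_{\phi^*g}.
\end{equation}
To see this, use respectively $\phi_{1-t}\phi^{-1}$, then $\psi_t$ followed by
$\phi_t\psi$, and then $\phi_t$ followed by $\phi\psi_t$.

\section{Geometry of the diffeomorphism orbits}\label{OrbitSec}

In this section we prove the following theorem. Throughout the section, $C$
and $c$ denote positive constants that depend only on $n$, unless another
dependence is displayed.

\begin{theo}\label{OrbitThm}
Let $g\in\calM$ and $h\in\Mf$, with $V_g=V_h=v$. There are $\psi_j\in\calD$
such that the metrics $g_0:=g$, $g_j:=\psi_j^*g_{j-1}$ converge to $h$ in
$\dE$, and
\[
\|\psi_j\|_{g_{j-1}}\le C\,2^{-j}\,v^{1/4}\,\dE(g,h)^{1/2}.
\]
In particular, $h$ is the limit of a path in the orbit of $g$ that starts at
$g$ and has Ebin length at most $Cv^{1/4}\dE(g,h)^{1/2}$.
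\end{theo}

The exponent $1/2$ cannot be increased, as the next proposition shows. Its
proof is in the Appendix.

\begin{prop}\label{SharpProp}
Let $g$ be the Euclidean metric on $\RR^n/\ZZ^n$, and let $h$ be a constant
metric with $\det h=1$ and $|h-g|\le\frac12$. Every path $\phi_t^*g$,
$0\le t<1$, that starts at $g$ and converges to $h$ in $\dE$ has Ebin length
at least $c\,\dE(g,h)^{1/2}$.
\end{prop}

\subsection{Shrinking and moving balls}

Let $B\subset\RR^n$ be the closed unit ball. A \emph{system} in an open set
$\Omega\subset M$ is a finite family $e=(e_a)$ of orientation-preserving
embeddings $e_a:2B\to\Omega$ with disjoint images. We write $|e|_g$ for the
total $g$-volume of the images. The system has \emph{$g$-distortion at most
$\kappa$} if for each $a$ there is $r>0$ such that the matrix of
$r^{-2}e_a^*g$, its inverse, and its first derivatives have operator norm at
most $\kappa$. In such a chart every vector field satisfies
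\begin{equation}\label{LieEq}
|\Lie_Xg|_g\le C(n,\kappa)\,(|X|+|DX|),
\end{equation}
with Euclidean norms on the right. The number $r$ does not appear because the
left side is unchanged when $g$ is scaled.

A \emph{$g$-normal ball of scale $r$} is a map
$x\mapsto\exp_p(r\sum x^iv_i)$, where $(v_i)$ is an oriented $g$-orthonormal
frame at $p$. For these maps $r^{-2}e^*g$ tends to the Euclidean metric in
$C^1(2B)$ as $r\to0$, uniformly in $p$ and in the frame. Small normal balls
thus have distortion at most $2$.

\begin{lem}\label{ShrinkLem}
Let $e$ be a system of $g$-distortion at most $\kappa$, and let $0<s<1$. There
is $\sigma_s\in\calD$, supported in the images of the $e_a$, such that
$\sigma_s(e_a(x))=e_a(sx)$ for $x\in B$, and
$\|\sigma_s\|_g\le C(n,\kappa)|e|_g^{1/2}$.
\end{lem}

\begin{proof}
Fix a cutoff $\chi$ equal to $1$ on $B$ and supported in the interior of $2B$.
In each chart put $X_t(x)=-\chi(\mathrm e^tx)\,x$ for $0\le t\le\log(1/s)$.
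For $x\in B$, the curve $\mathrm e^{-t}x$ is a trajectory. The quantity
$|X_t|+|DX_t|$ is bounded by $C$, and the support of $X_t$ has $g$-volume at
most $C(n,\kappa)\mathrm e^{-nt}|e|_g$. By \eqref{LieEq}, the length is at
most $C(n,\kappa)|e|_g^{1/2}\int_0^\infty\mathrm e^{-nt/2}\,dt$.
\end{proof}

Once the balls are small, they can be moved and reshaped at almost no cost.

\begin{lem}\label{MoveLem}
Let $\Omega$ be connected, and let $e,e'$ be systems in $\Omega$ with the same
index set and with $g$-distortions at most $\kappa,\kappa'$. There is
$\phi\in\calD$, compactly supported in $\Omega$, such that
$\phi\circ e_a=e_a'$ on $B$ for all $a$, and
\[
\|\phi\|_g\le C(n,\kappa)|e|_g^{1/2}+C(n,\kappa')|e'|_g^{1/2}.
\]
\end{lem}

\begin{proof}
Since $\Omega$ is connected and $n\ge2$, the disk theorem
\cite[Chapter 8, \S3]{H} gives an isotopy $\psi_t$, compactly supported in
$\Omega$, with $\psi_1\circ e_a=e_a'$ for all $a$. Let $X_t$ be its generator.
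Finite sets have zero capacity when $n\ge2$. So there are smooth functions
$\chi$, equal to $1$ near every $e_a(0)$, with $\|\chi\|_{H^1}$ as small as we
wish.

Let $\psi'$ be the time-one map of $(\chi\circ\psi_t^{-1})X_t$. If
$\chi(p)=1$, then $\psi_t(p)$ is a trajectory of this field. Thus
$\psi'=\psi_1$ near every $e_a(0)$. Also
$\|\psi'\|_g\le C(g,\psi)\|\chi\|_{H^1}$, so we can arrange that
$\|\psi'\|_g\le|e|_g^{1/2}$.

Let $\sigma_s$ and $\sigma_s'$ be given by Lemma \ref{ShrinkLem} for $e$ and
$e'$. For small $s$, the map $\phi=(\sigma_s')^{-1}\psi'\sigma_s$ sends
$e_a(x)$ to $e_a'(x)$ for all $x\in B$. The estimate follows from
\eqref{NormEq}.
\end{proof}

\subsection{Matching two metrics}

By a \emph{union of balls} we mean a finite, possibly empty, union of disjoint
smoothly embedded closed balls. Its complement in $M$ is connected, since
$n\ge2$. The next lemma matches $g$ with $h$ on a fixed fraction of an open
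set, at a cost that does not depend on how different the two metrics are.

\begin{lem}\label{FractionLem}
Let $g,h\in\calM$ and $\eta>0$. Let $\Omega$ be a nonempty connected open set
with $\Vol(\Omega,g)\ge\frac12\Vol(\Omega,h)$. There are $\phi\in\calD$,
compactly supported in $\Omega$, and a union of balls $F\subset\Omega$, such
that $\delta(\phi^*g,h)\le\eta$ on $F$ and
\[
\Vol(F,h)\ge c\Vol(\Omega,h),\qquad\|\phi\|_g\le C\Vol(\Omega,g)^{1/2}.
\]
\end{lem}

\begin{proof}
Put $m=\Vol(\Omega,h)$. By Vitali's covering theorem there is a system $(b_i)$
of arbitrarily small $g$-normal balls in $\Omega$ whose images have total
$h$-volume at least $m/2$. We take them so small that their distortion is at
most $2$ and the open set $U:=\bigcup_ib_i(\operatorname{int}B)$ has
$h$-volume at least $2^{-n-2}m$. This is possible because $dV_h/dV_g$ is
continuous and positive.

For all small $r$, the set $U$ contains a system of at least $cmr^{-n}$
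$h$-normal balls of scale $r$. Indeed, one can take as centers a maximal
$5r$-separated subset of a fixed compact set carrying half the $h$-volume of
$U$. In the same way, $\Omega$ contains a system of at least $cmr^{-n}$
$g$-normal balls of scale $r$. After discarding some balls, we obtain systems
$e$ in $U$ and $e'$ in $\Omega$ of these two kinds, with the same index set
and at least $cmr^{-n}$ members. Fix $r$ so small that $e'$ has $g$-distortion
at most $2$, that $\delta((e_a')^*g,e_a^*h)\le\eta$ for all $a$, and that
$F:=\bigcup_ae_a(B)$ has $h$-volume at least $cm$.

The $g$-distortion of $e$ may be very large, so we shrink $U$ before moving
the balls. Let $\sigma_s$ be given by Lemma \ref{ShrinkLem} for the system
$(b_i)$, so that $\|\sigma_s\|_g\le C\Vol(\Omega,g)^{1/2}$. If
$e_a(2B)\subset b_i(B)$, then
\[
\sigma_s\circ e_a(x)=b_i\big(s\,b_i^{-1}(e_a(x))\big).
\]
Hence the system $\sigma_se$ has $g$-distortion at most some $\kappa$
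independent of $s$, while $|\sigma_se|_g\to0$ as $s\to0$. For small $s$, Lemma
\ref{MoveLem} therefore gives $\phi'$ with $\phi'\sigma_se_a=e_a'$ on $B$ and
$\|\phi'\|_g\le C\Vol(\Omega,g)^{1/2}$. The map $\phi=\phi'\sigma_s$ satisfies
$e_a^*\phi^*g=(e_a')^*g$ on $B$, and so has the required properties.
\end{proof}

Where $g$ and $h$ are already close, a cheaper correction is available.

\begin{lem}\label{NearLem}
Let $g\ne h$ be in $\calM$, let $\eta>0$, and put
$D=\int_M\delta(g,h)\,(dV_g+dV_h)$. There are $\phi\in\calD$ and a union of
balls $F$ such that $\delta(\phi^*g,h)\le\eta$ on $F$ and
\[
\Vol(M\setminus F,h)\le CD,\qquad\|\phi\|_g\le CD^{1/2}.
\]
\end{lem}

\begin{proof}
The function $\tau=\delta(g,h)+D/(V_g+V_h)$ is continuous and positive, and
$\int\tau\,(dV_g+dV_h)=2D$. So the complement of $U=\{\tau<\frac1{10}\}$ has
$h$-volume at most $20D$. Choose finitely many $g$-normal balls $e_a$, of
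scales $r_a\le r$, such that the sets $B_a=e_a(B)$ are disjoint, lie in $U$,
and cover $U$ up to $h$-volume $D$. Put $\tau_a=\tau(e_a(0))$. If $r$ is
small, then $\tau_a\le2\tau$ on $B_a$, and so
\begin{equation}\label{TauEq}
\sum_a\tau_a\big(\Vol(B_a,g)+\Vol(B_a,h)\big)\le4D.
\end{equation}

The matrix of $r_a^{-2}e_a^*h$ at the origin is $\exp(2A_a)$, where $A_a$ is
symmetric and $\|A_a\|\le\tau_a/2$. Choose a cutoff $\chi_a$ supported in the
interior of $B$, equal to $1$ on $(1-\tau_a)B$, and with
$|d\chi_a|\le2/\tau_a$. Let $X$ be the vector field equal to $\chi_a(x)A_ax$
in each chart and to zero elsewhere, and let $\phi$ be its time-one map.

We have $|X|+|DX|\le C\tau_a$ on $(1-\tau_a)B$. On the remaining shell, whose
relative volume is at most $n\tau_a$, we have $|X|+|DX|\le C$. By
\eqref{LieEq} and \eqref{TauEq},
\[
\|\phi\|_g^2\le\|\Lie_Xg\|_{L^2(g)}^2\le C\sum_a\tau_a\Vol(B_a,g)\le CD.
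\]

Put $F=\bigcup_ae_a((1-2\tau_a)B)$. By \eqref{TauEq},
$\Vol(M\setminus F,h)\le CD$. Since
$\exp(\tau_a/2)(1-2\tau_a)\le1-\tau_a$, the map $\phi$ is
$x\mapsto\exp(A_a)x$ on $(1-2\tau_a)B$. On this set both
$r_a^{-2}e_a^*\phi^*g$ and $r_a^{-2}e_a^*h$ differ from $\exp(2A_a)$ by an
error that tends to zero with $r$, uniformly in $a$. Thus
$\delta(\phi^*g,h)\le\eta$ on $F$ if $r$ is small.
\end{proof}

\subsection{Paths of finite length}

We now combine the two corrections.

\begin{prop}\label{ApproxProp}
Let $g,h\in\calM$ have volume $v$, and let $\eps>0$. There is $\phi\in\calD$
with $\dE(\phi^*g,h)\le\eps$ and $\|\phi\|_g\le Cv^{1/4}\dE(g,h)^{1/2}$.
\end{prop}

\begin{proof}
Assume $g\ne h$. Fix $\eta\in(0,1)$ and put $\beta=(\exp(n\eta/2)-1)v$. We
construct metrics $g_j$ in the orbit of $g$, and unions of balls $F_j$, with
$\delta(g_j,h)\le\eta$ on $F_j$. Lemma \ref{NearLem} provides
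$g_0=\phi_0^*g$ and $F_0$.

Given $g_j$ and $F_j$, put $\Omega_j=M\setminus F_j$ and
$m_j=\Vol(\Omega_j,h)$. Since $g_j$ and $h$ have the same total volume,
\[
|\Vol(\Omega_j,g_j)-m_j|=|\Vol(F_j,g_j)-\Vol(F_j,h)|\le\beta .
\]
If $m_j<2\beta$, we stop. Otherwise $m_j/2\le\Vol(\Omega_j,g_j)\le2m_j$, and
we apply Lemma \ref{FractionLem} to $g_j$, $h$ and $\Omega_j$. This gives
$g_{j+1}=\phi_{j+1}^*g_j$, which equals $g_j$ on $F_j$. We add the new balls
to $F_j$ to form $F_{j+1}$. Then
\[
m_{j+1}\le(1-c)m_j,\qquad\|\phi_{j+1}\|_{g_j}\le Cm_j^{1/2}.
\]

The process therefore stops at some index $J$. Let
$\phi=\phi_0\phi_1\cdots\phi_J$. Since $m_0\le CD$, summing the geometric
series and using \eqref{NormEq} gives $\|\phi\|_g\le CD^{1/2}$. By Lemma
\ref{DeltaLem} and the Cauchy--Schwarz inequality, $D\le Cv^{1/2}\dE(g,h)$.
The same lemma gives $\dE(g_J,h)^2\le C(\eta^2v+\beta)$, which is less than
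$\eps^2$ if $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{OrbitThm}]
We may assume that $d:=\dE(g,h)>0$. Approximating $h$ by smooth metrics and
rescaling them, we find $h_j\in\calM$ of volume $v$ with
$\dE(h_j,h)\le4^{-j}d$. Suppose that $\dE(g_{j-1},h)\le2\cdot4^{1-j}d$, as is
the case for $j=1$. Then $\dE(g_{j-1},h_j)\le9\cdot4^{-j}d$. Proposition
\ref{ApproxProp}, applied to $g_{j-1}$ and $h_j$ with $\eps=4^{-j}d$, gives
$\psi_j$ with the stated bound and with $\dE(g_j,h)\le2\cdot4^{-j}d$. For the
last assertion, concatenate isotopies that nearly realize the numbers
$\|\psi_j\|_{g_{j-1}}$.
\end{proof}

\section{The metric completions of invariant metrics}\label{CplSec}

\subsection{The classification}

A Riemannian metric $G$ on $\calM$ is a smooth family of inner products $G_g$
on $\Gamma(S^2T^*M)$. We write $d_G$ for its distance, and $\MG$ for the
completion, in which points at distance zero are identified.

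\begin{definition}
The metric $G$ is \emph{invariant} if $\calD$ acts by isometries. It is
\emph{of order zero} if for each $g\in\calM$ there is a constant $C_g$ such
that $G_g(k,k)\le C_g\sup_M|k|_g^2$ for all $k$.
\end{definition}

In particular $e^{2f}\gE$ has both properties, for any smooth invariant
function $f$. To cover all the completions found in \cite{CR}, we add to $\Mf$
a point $g_\infty$ of infinite volume, whose basic neighborhoods are the sets
$\{V>R\}$.

\begin{theo}\label{MainThm}
Let $G$ be an invariant Riemannian metric of order zero on $\calM$.
\begin{enumerate}
\item Every $h\in\Mplus$ is the $\dE$-limit of a $d_G$-Cauchy sequence. The
sequence can be chosen in the orbit of any $g\in\calM$ with $V_g=V_h$.
\item Suppose that the identity of $\calM$ extends to a continuous injection
$J:\MG\to\Mf\cup\{g_\infty\}$. Then $J$ is a homeomorphism onto one of
\[
\Mplus,\qquad\Mf,\qquad\Mplus\cup\{g_\infty\},\qquad\Mf\cup\{g_\infty\}.
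\]
\item Under the hypothesis of {\rm(2)}, each orbit is $d_G$-dense among the
metrics of its volume. Hence every $d_G$-continuous invariant function on
$\calM$ is a function of the volume.
\end{enumerate}
\end{theo}

All four spaces occur. By \cite[Theorem 5.3]{CR}, the first three are the
completions of $\gN$, $\gE$ and $\gE/V^2$. The fourth is that of
$\gE/(1+V^2)$, which is comparable to $\gE$ for small volume and to $\gE/V^2$
for large volume (cf.~\cite{K}).

\subsection{Comparison of $d_G$ with the Ebin length on an orbit}

An invariant conformal factor is constant on each orbit, so in the conformal
case part (1) follows at once from Theorem \ref{OrbitThm}. A general $G_g$
need not be bounded by a multiple of $\gE$, and we use the following
substitute.

\begin{lem}\label{CompareLem}
Let $G$ be invariant and of order zero, let $g\in\calM$, and let $L>0$. There
is a constant $A$ such that
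\[
d_G(g',\phi^*g')\le A\,\|\phi\|_{g'}^{2/(n+2)}
\]
for all $g'$ in the orbit of $g$ and all $\phi\in\calD$ with
$\|\phi\|_{g'}\le L$.
\end{lem}

\begin{proof}
If $g'=\psi^*g$, neither side changes when $(g',\phi)$ is replaced by
$(g,\psi\phi\psi^{-1})$. So we assume $g'=g$. Constants in this proof may
depend on $G$, $g$ and $L$.

The ``little'' Grothendieck theorem \cite[\S5]{Pi} states that for any bounded
operator $T$ from $C^0(M)$ to a Hilbert space there is a finite Borel measure
$\nu$ with $\|Tu\|^2\le\int u^2\,d\nu$. By a partition of unity, there are
finitely many smooth tensors $k_i$, and smooth sections $\lambda_i$ of the
dual bundle, with $k=\sum\lambda_i(k)k_i$ for all $k$. Each map
$u\mapsto uk_i$ extends to a bounded operator from $C^0(M)$ to the Hilbert
completion of $G_g$. Adding the corresponding measures, we find a finite
measure $\nu$ with
\begin{equation}\label{GrothEq}
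G_g(k,k)\le\int_M|k|_g^2\,d\nu .
\end{equation}

Let $\phi_t$ be an isotopy ending at $\phi$, with generator $X_t$ and Ebin
length $0<\ell\le2L$. Let $P$ be the $L^2$ projection onto the Killing fields
of $g$. Korn's inequality reads $\|X-PX\|_{H^1}\le C\|\Lie_Xg\|_{L^2}$. If
$\rho_t$ are the isometries generated by $PX_t$, then $\rho_t^{-1}\phi_t$ has
generator $\rho_t^*(X_t-PX_t)$ and gives the same path of metrics. We may
therefore assume that $\int_0^1\|X_t\|_{H^1}\,dt\le C\ell$.

The measure $\nu$ may be singular, so we average it. Choose vector fields
$Z_1,\dots,Z_q$ that span every tangent space, and for $z\in\RR^q$ let
$\theta_z$ be the time-one map of $\sum z_iZ_i$. The maps
$z\mapsto\theta_z^{-1}(p)$ are submersions near $z=0$, uniformly in $p\in M$.
Hence there is $\eps_0>0$ such that, for $\eps\le\eps_0$, each of them pushes
the normalized Lebesgue measure on $\{|z|\le\eps\}$ to a measure bounded by
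$C\eps^{-n}dV_g$. For $|z|\le\eps_0$ we also have
\[
|\Lie_{(\theta_z)_*X}\,g|_g\le C\,(|X|_g+|\nabla X|_g)\circ\theta_z^{-1}.
\]
By \eqref{GrothEq} and Fubini's theorem, the mean over $|z|\le\eps$ of the
squared $G_g$-norm of $\Lie_{(\theta_z)_*X}\,g$ is at most
$C\eps^{-n}\|X\|_{H^1}^2$. The isotopy $\theta_z\phi_t\theta_z^{-1}$ has
generator $(\theta_z)_*X_t$. By invariance of $G$ and the Cauchy--Schwarz
inequality, there is thus $z$ with $|z|\le\eps$ for which the path
$(\theta_z\phi_t\theta_z^{-1})^*g$ has $G$-length at most $C\eps^{-n/2}\ell$.

The function $\psi\mapsto d_G(g,\psi^*g)$ is subadditive on $\calD$, and it is
at most $C\eps$ at $\theta_z^{\pm1}$. Therefore
\[
d_G(g,\phi^*g)\le C\big(\eps+\eps^{-n/2}\ell\big).
\]
Take $\eps=\min\{\eps_0,\ell^{2/(n+2)}\}$ and let $\ell$ decrease to
$\|\phi\|_g$.
\end{proof}

\subsection{The completion of $(\calM,d_G)$}

\begin{proof}[Proof of Theorem \ref{MainThm}]
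Fix $g\in\calM$ of volume $v$. Let $g'$ be in its orbit, let $h\in\Mf$ have
volume $v$, and let $g_j\to h$ be the sequence of Theorem \ref{OrbitThm}
starting at $g'$. Since $\dE(g',h)\le8\sqrt{v/n}$, Lemma \ref{CompareLem}
applies with a fixed $L$ and gives
\begin{equation}\label{SumEq}
\sum_{j\ge1}d_G(g_{j-1},g_j)\le A\,\dE(g',h)^{1/(n+2)},
\end{equation}
where $A$ depends only on $G$ and $g$. This proves (1).

Now assume that $J$ is a continuous injection, and identify $\MG$ with its
image as a set. By continuity of $J$, the $d_G$-limit of the sequence $g_j$ is
$h$. So the image contains $\Mplus$ and is one of the four sets listed.
Moreover, the orbit of $g$ is $d_G$-dense in $\{V=v\}$, which proves (3). It
remains to show that $J^{-1}$ is continuous.

By \eqref{SumEq},
\begin{equation}\label{HolderEq}
d_G(h',h)\le A\,\dE(h',h)^{1/(n+2)}
\end{equation}
whenever $h'$ is in the orbit of $g$ and $V_h=v$. Every $h'$ of volume $v$ is
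a limit of points of that orbit in both distances at once. So
\eqref{HolderEq} holds for all $h,h'$ of volume $v$. As $v$ was arbitrary,
$J^{-1}$ is continuous on each level set of $V$ in $\Mplus$.

Next let $V_{h'}=v$ and $t>0$, and choose $\phi_i^*g\to h'$ in $\dE$. Then
$\phi_i^*(tg)\to th'$ in $\dE$, and by the last paragraph both limits also
hold in $d_G$. Invariance gives
\begin{equation}\label{RayEq}
d_G(h',th')=d_G(g,tg).
\end{equation}
Suppose that $h_i\to h$ in $\dE$, where $V_h=v$. For large $i$ we can write
$h_i=t_ih_i'$ with $V_{h_i'}=v$. Then $t_i\to1$ and $h_i'\to h$ in $\dE$. By
\eqref{HolderEq} and \eqref{RayEq}, $d_G(h_i,h)\to0$. Thus $J^{-1}$ is
continuous at every point of $\Mplus$.

Finally, suppose that the image contains $o$, where $o=[0]$ or $o=g_\infty$.
The action of $\calD$ extends to an isometric action on $\MG$ that preserves
the continuous function $V\circ J$. Since $o$ is the only point of its volume,
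it is fixed. Hence $d_G(\cdot,o)$ is constant on each orbit, and by density it
is constant on each level set of $V$. Given $\eps>0$, join the terms of a
rapidly convergent sequence to obtain a path in $\calM$ that converges to $o$
and has $G$-length less than $\eps$. If $o=[0]$, the volume takes all
sufficiently small positive values on this path. If $o=g_\infty$, it takes all
sufficiently large values. So $d_G(\cdot,o)<\eps$ on a neighborhood of $o$ in
the image, and $J^{-1}$ is continuous at $o$.
\end{proof}

\section{Deformations that exclude degenerations}\label{ExSec}

The conformal factors in this section are built in the manner of the
completeness criteria of Nomizu--Ozeki \cite{NO} and Gordon \cite{Go}. We say
that a smooth function $\calE$ on $\calM$ has a \emph{smooth gradient} if
$d\calE=\gE(\grad\calE,\cdot\,)$ for a smooth map $\grad\calE$ from $\calM$ to
the continuous symmetric tensors. We then put
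\begin{equation}\label{WeightEq}
e^{2f}:=1+|\grad\calE|_{\mathrm E}^2,
\end{equation}
and write $d_f$ for the distance of $e^{2f}\gE$. Then $d_f\ge\dE$, and $\calE$
is $1$-Lipschitz for $d_f$. So a $d_f$-Cauchy sequence, together with almost
minimizing paths between its terms, lies in a sublevel set of $\calE$.

\subsection{Sobolev spaces as completions}

For $s>n/2$, let $\calM^s$ be the space of positive definite tensors of class
$H^s$, with the $H^s$ topology. Let $L=1+\nabla^*\nabla$, acting on symmetric
tensors, and put $\|k\|_t=\|L^{t/2}k\|_{L^2}$, all with respect to the fixed
metric $\tilde g$. Choose $0<\alpha<\min\{1,s-n/2\}$, and define
\[
\calE(g)=\|g\|_s^2+\int_M\det(\tilde g^{-1}g)^{-n/\alpha}\,dV_{\tilde g}.
\]
Its differential is
\begin{equation}\label{DiffEq}
d\calE_g(k)=2\langle L^sg,k\rangle_0
-\frac n\alpha\int_M\det(\tilde g^{-1}g)^{-n/\alpha}\tr(g^{-1}k)\,
dV_{\tilde g},
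\end{equation}
so it has a smooth gradient.

\begin{theo}\label{SobolevThm}
For this $\calE$, the identity of $\calM$ extends to a homeomorphism from the
completion of $(\calM,d_f)$ onto $\calM^s$.
\end{theo}

The proof is modeled on the trace description of interpolation spaces
\cite{LM}.

\begin{proof}
It suffices to show that a sequence in $\calM$ is $d_f$-Cauchy if and only if
it converges in $\calM^s$. Interlacing sequences then gives a bijection, and a
diagonal argument gives continuity in both directions.

On a sublevel set of $\calE$, the function $\det(\tilde g^{-1}g)$ is bounded
in $C^\alpha$. If it takes the value $\eps$ somewhere, then
\[
\calE(g)\ge c\int_0^c(\eps+Cr^\alpha)^{-n/\alpha}r^{n-1}\,dr,
\]
and the right side tends to infinity as $\eps\to0$. Thus
$C^{-1}\tilde g\le g\le C\tilde g$ on the sublevel set. By \eqref{DiffEq}, the
norm $e^f|k|_{\mathrm E}$ is there uniformly comparable to
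\begin{equation}\label{ModelEq}
(1+\|g\|_{2s})\,\|k\|_0 .
\end{equation}

Let $g_j$ be $d_f$-Cauchy. By \eqref{ModelEq} it is Cauchy in $L^2$. Let
$\Pi_\lambda$ be the spectral projection of $L$ onto $[\lambda,\infty)$, and
put $T_\lambda(g)=\|\Pi_\lambda g\|_s^2$. Since
$|dT_\lambda(k)|\le2\|g\|_{2s}\|k\|_0$, we have
\[
T_\lambda(g_j)\le T_\lambda(g_i)+C\,d_f(g_i,g_j),
\]
with $C$ independent of $\lambda$. Hence $\sup_jT_\lambda(g_j)\to0$ as
$\lambda\to\infty$. So $g_j$ converges in $H^s$, and its limit is at least
$C^{-1}\tilde g$.

Conversely, let $g_j\to g$ in $\calM^s$, and put $S_t=\exp(-tL^s)$. Join $g_i$
to $S_\tau g_i$ along the flow, then to $S_\tau g_j$ by a segment, and then to
$g_j$ along the reversed flow. For small $\tau$ and large $i,j$, this path
lies in a small $H^s$ ball about $g$ on which $\calE$ is bounded. We have
$\|\partial_tS_tg_j\|_0=\|S_tg_j\|_{2s}$ and
\[
I_j:=\int_0^\tau\|S_tg_j\|_{2s}^2\,dt
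=\tfrac12\big(\|g_j\|_s^2-\|S_\tau g_j\|_s^2\big).
\]
By \eqref{ModelEq},
\[
d_f(g_i,g_j)\le C\big(I_i+I_j+\sqrt{\tau I_i}+\sqrt{\tau I_j}\big)
+C(\tau)\|g_i-g_j\|_0 .
\]
Since $\lim_{\tau\to0}\lim_{j\to\infty}I_j=0$, the sequence is $d_f$-Cauchy.
\end{proof}

\subsection{Control over geometry}

We now choose $\calE$ to be invariant. Let $\lambda_i\ge0$ and $\varphi_i$ be
the eigenvalues and orthonormal eigenfunctions of the Laplacian $\Delta_g$.
Put $N=2n+4$, and let
\[
u_g=\sum_i(1+\lambda_i)^{-N}\varphi_i^2
\]
be the diagonal of the kernel of $(1+\Delta_g)^{-N}$. For an integer $m\ge2$,
define
\begin{equation}\label{EnergyEq}
\calE(g)=\int_M\Big(1+u_g^2+\sum_{j=0}^{m+1}|\nabla^j\Rm_g|^{8N}\Big)\,dV_g .
\end{equation}
We verify in the Appendix that $\calE$ is smooth and has a smooth gradient.
Thus \eqref{WeightEq} defines a smooth conformal deformation of $\gE$ that is
invariant under all diffeomorphisms.

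\begin{theo}\label{ControlThm}
Let $\calE$ be given by \eqref{EnergyEq}. For every $d_f$-Cauchy sequence
$g_j$ there are diffeomorphisms $\phi_j$ and a Riemannian metric $g$ of class
$C^m$ such that $\phi_j^*g_j\to g$ in $C^m$. If $d_f(g_j,h)\to0$ with
$h\in\calM$, then one can take $g=h$. In particular, $d_f$-convergence implies
Gromov--Hausdorff convergence.
\end{theo}

The term $u_g^2$ is there to prevent collapse, as the following lemma shows.

\begin{lem}\label{BoundedLem}
On a sublevel set $\{\calE\le A\}$, the quantities $V_g$, $V_g^{-1}$,
$\diam(M,g)$ and $\sup_M|\nabla^j\Rm_g|$, for $0\le j\le m$, are bounded.
\end{lem}

\begin{proof}
Clearly $V_g\le A$. Let $w$ be a Lipschitz function with $\|w\|_{L^2}=1$ that
vanishes outside a set $S$. By the inequalities of Jensen and
Cauchy--Schwarz,
\[
(1+\|dw\|_{L^2}^2)^{-N}
\le\sum_i(1+\lambda_i)^{-N}\langle w,\varphi_i\rangle^2
\le\int_Su_g\,dV_g\le(A\Vol S)^{1/2}.
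\]
Without the normalization, this is the Faber--Krahn inequality
\[
\int w^2\le(A\Vol S)^{1/(2N)}\int(w^2+|dw|^2).
\]

Now let $w\ge0$ be Lipschitz with $\int(w^{8N}+|dw|^{8N})\le1$, and put
$\omega(t)=\Vol\{w>t\}$. We apply the last inequality to $(w-t)_+$ and use
H\"older's inequality. This gives
\[
(t'-t)^2\,\omega(t')\le2A^{1/(2N)}\,\omega(t)^{1+1/(4N)},\qquad t'>t\ge0 .
\]
The exponent on the right exceeds $1$, and $\omega(0)\le A$. So Stampacchia's
iteration lemma \cite[Chapter II, Lemma B.1]{KS} shows that $\omega$ vanishes
at some $t$ depending only on $A$ and $n$. Thus, for all Lipschitz $w\ge0$,
\[
\sup_Mw^{8N}\le C(A,n)\int_M(w^{8N}+|dw|^{8N})\,dV_g .
\]
Taking $w=|\nabla^j\Rm|$ gives the curvature bounds. Taking
$w=(1-d_g(x,\cdot))_+$ bounds the volume of every unit ball from below. This
bounds $V_g$ from below and, since $V_g\le A$, the diameter from above.
\end{proof}

We also need the segment inequality of Cheeger--Colding
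\cite[Theorem 2.11]{CC}. Let $\gamma_{xy}$ be a minimizing geodesic from $x$
to $y$, which is unique for almost every pair. If $\mathrm{Ric}\ge-\Lambda$,
$r\le R$ and $w\ge0$, then
\[
\iint_{B(p,r)\times B(p,r)}\Big(\int_{\gamma_{xy}}w\Big)
\le C(n,\Lambda,R)\,r\Vol B(p,r)\int_{B(p,2r)}w .
\]
We sum this over the balls of radius $3r$ centered on a maximal $r$-separated
set, and use Bishop--Gromov comparison. On a sublevel set of $\calE$ we
obtain, for $0<r\le\diam(M,g)$,
\begin{equation}\label{SegmentEq}
\iint_{d_g(x,y)<2r}\Big(\int_{\gamma_{xy}}w\Big)\,dV_g\,dV_g
\le Cr^{n+1}\int_Mw\,dV_g .
\end{equation}
Along a piecewise smooth path $g_t$, the distance $d_t(x,y)$ is locally
Lipschitz in $t$. Comparing it with the length of a fixed minimizing geodesic
shows that, wherever its derivative exists,
\begin{equation}\label{DistEq}
|\partial_td_t(x,y)|\le\frac12\int_{\gamma_{xy}}|\dot g_t|_{g_t}.
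\end{equation}

\begin{proof}[Proof of Theorem \ref{ControlThm}]
The metrics $g_j$ satisfy the bounds of Lemma \ref{BoundedLem}. Under these
bounds, the Cheeger--Gromov compactness theorem \cite{Pe} says that every
subsequence has a further subsequence that converges in $C^m$, after pulling
back by diffeomorphisms, to a $C^m$ metric on $M$. We claim that all such
limits are isometric.

For $q\ge2$ and $\psi\in C^1(\RR^{q\times q})$, put
\[
P_\psi(g)=\int_{M^q}\psi\big((d_g(x_a,x_b))_{a,b}\big)\,
dV_g(x_1)\cdots dV_g(x_q).
\]
This function is invariant, and it is continuous under uniform convergence of
metrics. By \eqref{DistEq}, and by \eqref{SegmentEq} with $r$ equal to the
diameter, a path in a sublevel set of $\calE$ satisfies
\[
|\partial_tP_\psi(g_t)|\le C\int_M|\dot g_t|\,dV_{g_t}
\le C|\dot g_t|_{\mathrm E}
\]
for almost every $t$. Hence $P_\psi(g_j)$ converges, and all subsequential
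limits have the same values of all the $P_\psi$. In particular they have the
same volume. Gromov's reconstruction theorem \cite[Chapter $3\frac12$]{Gr}
says that a compact metric space with a probability measure of full support is
determined up to isometry by the laws of its distance matrices. This proves
the claim.

Fix one limit $g$, and let $g'$ be another. An isometry between $C^m$ metrics
is of class $C^{m+1}$ \cite{CH}, and so it is a $C^{m+1}$ limit of smooth
diffeomorphisms. Thus smooth pullbacks of $g'$ approximate $g$ in $C^m$. It
follows that every subsequence has a further subsequence along which
$\inf_\phi\|\phi^*g_j-g\|_{C^m}\to0$, and so the whole sequence has this
property. If $d_f(g_j,h)\to0$, apply the argument to $g_1,h,g_2,h,\dots$, for
which $h$ is one of the limits.
\end{proof}

\subsection{Metrics of positive order}

Part (1) of Theorem \ref{MainThm} fails for every positive Sobolev order. Let
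$f$ be as in Theorem \ref{ControlThm}, and for $0<s<1$ put
\[
G_g(k,k)=e^{2f(g)}|k|_{\mathrm E}^2
+\big\|(1+\Delta_g)^{s/2}\tr(g^{-1}k)\big\|_{L^2(g)}^2 .
\]
This is an invariant Riemannian metric (see \cite{BBHM} for the smooth
dependence of fractional powers on $g$), and each $G_g$ is continuous in the
$H^s$ norm.

\begin{prop}\label{OrderProp}
There is a continuous Riemannian metric $h$ that is not the $\dE$-limit of any
$d_G$-Cauchy sequence.
\end{prop}

The proof follows pairs of nearby points along a path, in the manner of
Crippa--De Lellis \cite{CD}.

\begin{proof}
Let $\xi$ be a Morse function on $M$, let $r_j=2^{-j^2}$, and put
\[
h=e^{2b/n}\tilde g,\qquad b=\sum_{j\ge1}\frac1{j!}\sin(\xi/r_j).
\]
If $h$ were such a limit, there would be a path $g_t$, $0\le t<1$, of finite
$G$-length $\ell$ that converges to $h$ in $\dE$. It lies in a sublevel set of
$\calE$, and the constants below depend only on that set. After discarding an
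initial part of the path, we may take $\ell$ as small as we wish.

Let $S=\{x:\int_0^1|\dot g_t|_{g_t}(x)\,dt\le1\}$. As long as the integral up
to time $t$ is at most $1$, the forms $dV_{g_t}$ and $dV_{g_0}$ are comparable
at $x$. Hence $\Vol(M\setminus S,g_0)\le C\ell$. On $S$ the metrics converge
pointwise, and by Lemma \ref{DeltaLem} the limit is $h$ almost everywhere. So,
with $a_t=\tr(g_t^{-1}\dot g_t)$,
\[
w:=\log\frac{dV_h}{dV_{g_0}}=\frac12\int_0^1a_t\,dt
\qquad\text{a.e. on }S.
\]

Let $r$ be small, and measure sets of pairs by $dV_{g_0}\otimes dV_{g_0}$. The
set $Q_r=\{(x,y):d_0(x,y)<r\}$ has measure at least $cr^n$. Its pairs with a
point outside $S$ have measure at most $C\ell r^n$. If a pair in $Q_r$
satisfies $d_t\ge2r$ at some time, then
$\int_{\{t:\,d_t<2r\}}|\partial_td_t|\,dt\ge r$. By \eqref{SegmentEq} and
\eqref{DistEq}, such pairs in $S\times S$ also have measure at most
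$C\ell r^n$. Let $Q_r'$ be what remains of $Q_r$.

For a smooth function $a$, split $a=a'+a''$, where $a'$ is the part with
$\Delta_g$-spectrum above $r^{-2}$. Applying \eqref{SegmentEq} to $|da''|$
gives
\begin{align*}
\iint_{d_g(x,y)<2r}|a(x)-a(y)|
&\le Cr^n\big(\|a'\|_{L^2}+r\|da''\|_{L^2}\big)\\
&\le Cr^{n+s}\|(1+\Delta_g)^{s/2}a\|_{L^2}.
\end{align*}
We use this for $a_t$ and $g_t$ and integrate in $t$, obtaining
$\iint_{Q_r'}|w(x)-w(y)|\le C\ell r^{n+s}$. So if $\ell$ is small, then for
all small $r$ at least half of the pairs in $Q_r$ satisfy
$|w(x)-w(y)|\le r^s$.

On the other hand, $w-b$ is smooth. Uniformly on $Q_{r_j}$ we therefore have
\[
j!\,\big(w(x)-w(y)\big)=\sin(\xi(x)/r_j)-\sin(\xi(y)/r_j)+o(1),
\]
and $j!\,r_j^s\to0$. Suppose $d\xi(x)\ne0$. On the ball $B(x,r_j)$, rescaled
to unit size, $(\xi(y)-\xi(x))/r_j$ converges uniformly to a nonzero linear
function. So the proportion of $y\in B(x,r_j)$ with $|w(x)-w(y)|\le r_j^s$
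tends to zero. Integrating in $x$ gives a contradiction.
\end{proof}

\section{Remarks and open questions}\label{RemSec}

\subsection{The limits of conformal deformation}

Theorems \ref{SobolevThm} and \ref{ControlThm} have no analogues with
$s=\infty$ or $m=\infty$. Let $f$ be any continuous function on $\calM$, and
let $g\in\calM$. Then $f$ is bounded on a small $C^q$ ball about $g$, for some
$q\ge2$. Using segments, we see that $d_f(h,h')\le C\|h-h'\|_{C^0}$ on that
ball. So every $C^q$ metric near $g$ is the uniform limit of a $d_f$-Cauchy
sequence. Likewise, for a nonconstant smooth function $\xi$, the metrics
$\exp(j^{-q-1}\sin(j\xi))\,g$ converge to $g$ in $d_f$, while the $q$-th
derivatives of their scalar curvatures are unbounded.

Since $\bigcap_s\calM^s=\calM$, there is thus no smallest one among the
completions of conformal deformations of $\gE$ that are contained in $\Mf$. By
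contrast, a strong metric on a separable Hilbert manifold always has a
complete conformal deformation (see \cite{Ma} and the references there).

\subsection{Finsler metrics}

It matters in Theorem \ref{MainThm} that $G$ is Riemannian. The Finsler norm
$\sup_M|k|_g$ is invariant and of order zero, but its Cauchy sequences
converge uniformly to continuous Riemannian metrics. The step of the proof
that fails is \eqref{GrothEq}.

\subsection{Completions lying over the Ebin completion}

For the metric of Theorem \ref{ControlThm}, the identity extends to a
continuous map $J$ from the completion to $\Mf$. By Theorem
\ref{MainThm}(1) and Lemma \ref{BoundedLem}, its image is exactly $\Mplus$. By
Theorem \ref{ControlThm}, Cauchy sequences in the orbits of non-isometric
metrics have different limits. So the fiber over $h$ contains at least one
point for each isometry class of smooth metrics of volume $V_h$. We have not
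determined these fibers.

It would also be interesting to know whether Gromov--Hausdorff control can be
obtained from a conformal factor built only from the volume and curvature
integrals, without a term such as $u_g^2$.

\section*{Appendix}

We first justify the use of \eqref{WeightEq} for the functional
\eqref{EnergyEq}, and then prove Proposition \ref{SharpProp}.

\begin{proof}[Proof that \eqref{EnergyEq} is smooth and has a smooth gradient]
Since $8N$ is even, the volume and curvature terms are integrals of smooth
functions of a finite jet of $g$. For them it suffices to integrate by parts.
It remains to treat $Q(g)=\int u_g^2\,dV_g$.

Put $R=(1+\Delta_g)^{-1}$ and $\sigma=n+2$, so that $N=2\sigma$ and
$\sigma>n/2+2$. For each integer $t$, the operator $R:H^t\to H^{t+2}$ depends
smoothly on $g$, being the inverse of a smooth family. If $t>n/2+q$, a bounded
operator $H^{-t}\to H^t$ has a kernel in $C^q(M\times M)$, which depends
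linearly and continuously on the operator. This is because
$x\mapsto\delta_x$ is a $C^q$ map into $H^{-t}$. Applying this to
$R^N:H^{-N}\to H^N$, we see that $g\mapsto u_g\in C^\sigma(M)$ is smooth.
Hence so is $Q$.

Let a dot denote the variation in a direction $k$. For a fixed function $w$ we
have $\int wu_g\,dV_g=\operatorname{Tr}(wR^N)$. Also
$\dot R=-R\dot\Delta R$. Therefore
\[
\dot Q=-2\operatorname{Tr}(\dot\Delta\,T)
-\frac12\int_Mu_g^2\tr(g^{-1}k)\,dV_g,
\qquad T=\sum_{a=1}^NR^{N+1-a}\,u_g\,R^a .
\]
In each summand one of the two exponents is at least $\sigma+1$. This supplies
a trace class factor, which justifies the cyclic permutation under the trace.
Since multiplication by $u_g$ is bounded on $H^{\pm\sigma}$, it also shows
that $T:H^{-\sigma}\to H^\sigma$ is bounded and depends smoothly on $g$. Thus
$T$ has a $C^2$ kernel $T(x,y)$ that depends smoothly on $g$, and
\[
\operatorname{Tr}(\dot\Delta\,T)
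=\int_M(\dot\Delta_xT)(x,y)\big|_{y=x}\,dV_g(x).
\]
Finally,
\[
\dot\Delta w=\langle k,\nabla^2w\rangle
+\big\langle\operatorname{div}k-\tfrac12d\tr(g^{-1}k),\,dw\big\rangle .
\]
The restriction of $d_xT$ to the diagonal is $C^1$, so one integration by
parts removes the derivatives from $k$. This expresses $\dot Q$ as the $L^2$
product of $k$ with a continuous tensor that depends smoothly on $g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{SharpProp}]
Let the path have length $\ell<\infty$ and generator $X_t$. On the flat torus,
\[
\|\Lie_Xg\|_{L^2}^2=2\|DX\|_{L^2}^2+2\|\operatorname{div}X\|_{L^2}^2,
\]
so $\int_0^1\|DX_t\|_{L^2}\,dt\le\ell$. Put
\[
a_t(x)=\int_0^t|DX_\tau|(\phi_\tau(x))\,d\tau,\qquad S=\{a_1\le1\}.
\]
Where $a_t\le1$ we have $|D\phi_t-I|\le Ca_t$, and the Jacobian $j_t$
satisfies $j_t\ge c$ and $|j_t-1|\le Ca_t$. Minkowski's inequality and a
change of variables give $\|\min\{a_1,1\}\|_{L^2}\le C\ell$. In particular
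$\Vol(M\setminus S)\le C\ell^2$. The square root of
$\Vol\phi_t(M\setminus S)$ has derivative at most $C\|DX_t\|_{L^2}$, so
$\Vol\phi_t(M\setminus S)\le C\ell^2$ for all $t$.

On $S$ the metrics $\phi_t^*g$ converge pointwise, and by Lemma
\ref{DeltaLem} the limit is $h$ almost everywhere. Thus, almost everywhere on
$S$,
\[
h-g=\int_0^1\phi_t^*\Lie_{X_t}g\,dt
=\int_0^1\big((\Lie_{X_t}g)\circ\phi_t\big)\,j_t\,dt+O(a_1^2).
\]
We integrate over $S$. The matrix $\Lie_{X_t}g$ has mean zero on the torus, so
\[
\Vol(S)\,|h-g|
\le\int_0^1\!\!\int_{\phi_t(M\setminus S)}|\Lie_{X_t}g|\,dx\,dt+C\ell^2
\le C\ell^2 .
\]
If $\Vol S\ge\frac12$, this gives $|h-g|\le C\ell^2$. If not, then $\ell\ge c$
and the same inequality holds. Since $\dE(g,h)\le C|h-g|$, the proposition
follows.
\end{proof}

\end{document}
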